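# Counting Short Cycles in Random Order Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much space is needed to $(1\pm\varepsilon)$-approximate the number $T$ of four-cycles, or of triangles, in one pass over a random order stream of $m$ edges. For general graphs and constant error probability, we prove that

- four-cycles can be counted in $\tilde O(m/\sqrt T)$ space, and this is optimal up to polylogarithmic factors;
- triangles can be counted in $\tilde O(m/T^{3/4}+m^{3/4}/\sqrt T)$ space, a polynomial improvement on the bound $\tilde O(m/\sqrt T)$, which had been regarded as optimal;
- counting triangles requires $\Omega(m/T+\sqrt m/T^{1/3})$ space.

## 1 Introduction

Counting small subgraphs is one of the oldest problems on graph streams [BKS02]. Detecting a single copy already takes linear space, so bounds are stated in terms of the number $m$ of edges and the number $T$ of copies.

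For adversarial orders and a constant number of passes, the two basic cases are understood. Triangles need $\tilde\Theta(\min\{m/\sqrt T,\,m^{3/2}/T\})$ space [MVV16, BC17, CJ17]. Four-cycles need $\tilde\Theta(m/\sqrt T)$ space, by a recent three-pass algorithm of Lüderssen, Neumann and Peng [LNP26a] and a lower bound of McGregor and Vorotnikova [MV20]. One adversarial pass achieves neither bound [BOV13, KMPV19].

Less is known when the edges arrive once, in random order. For triangles, the best algorithm uses $\tilde O(m/\sqrt T)$ space [MV20], and this is still cited as the optimal bound [EGLM26]. For four-cycles we know of no algorithm that exploits the random order. This leaves two questions. What is the space complexity of counting four-cycles in this model? Is $m/\sqrt T$ really the limit for triangles?

We answer both. Our starting point is the two-phase technique that Peng and Sohler [PS18] introduced for estimating the number of connected components. The first part of the stream proposes a few copies of a structure. The second part searches for evidence against them, and only copies found in a canonical way are counted.

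### 1.1 Our Results

The notation $\tilde O$ hides factors polynomial in $\varepsilon^{-1}\log n$, where $n$ is the number of vertices. As usual, the algorithms receive a number $T_0$ with $1\le T_0\le T$. They need not know $m$.

**Theorem 1.1.** *Let $0<\varepsilon<1/2$. There is a one-pass algorithm that, on a random order stream of any graph with at least $T_0$ four-cycles, returns a $(1\pm\varepsilon)$-approximation of their number with probability at least $1-\varepsilon$. It uses $\tilde O(m/\sqrt{T_0})$ words of space.*

For triangles, one random order pass does better than any constant number of adversarial passes.

**Theorem 1.2.** *Let $0<\varepsilon<1/2$. There is a one-pass algorithm that, on a random order stream of any graph with at least $T_0$ triangles, returns a $(1\pm\varepsilon)$-approximation of their number with probability at least $1-\varepsilon$. It uses $\tilde O(m/T_0^{3/4}+m^{3/4}/\sqrt{T_0})$ words of space.*

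The first term dominates for $T_0\le m$. The second is the square root of the multi-pass bound $m^{3/2}/T_0$.

**Theorem 1.3.** *There is a constant $c>0$ with the following property. Consider one-pass algorithms for random order streams of $m$ edges on at most $m^2$ vertices that distinguish zero copies from at least $T\ge1$ copies with probability at least $2/3$.*

1. *For four-cycles and $T\le cm^2$, they need $\Omega(m/\sqrt T)$ bits.*
2. *For triangles and $T\le cm^{3/2}$, they need $\Omega(m/T+\sqrt m/T^{1/3})$ bits.*

Thus the complexity of counting four-cycles is $\tilde\Theta(m/\sqrt T)$. Our bounds for triangles do not match. At $T=m$, for example, they are $m^{1/6}$ and $m^{1/4}$, where the previous upper bound was $m^{1/2}$.

### 1.2 Our Techniques

It is easy to sample each copy with probability about $1/T$. The difficulty is variance, since many copies may depend on one sampled vertex or edge. We therefore sample each copy in several ways. The second phase rejects the ways that depend on an overloaded part of the graph, and the first surviving way is declared canonical. As in [PS18], the phases have binomially distributed lengths, so edges choose their phases independently. We can then condition on the *later* phase, which fixes all canonical choices and leaves the sampling unbiased.

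For four-cycles, the tests are themselves unreliable. All cycles through a vertex may use one edge that has already gone by. We handle this with a recursion: the variance of a test on $r$ vertices is charged to the tests on more than $r$ vertices.

For triangles, the saving comes from reusing memory. Cut the first phase into $B$ blocks. In each block, sample a fresh $1/N$ fraction of the vertices as centers, store their edges, and look for closing edges in the next block only. This takes space $m/(NB)$ and finds a triangle with probability $1/(NB^2)$. For $T\le m$ we take $N\approx\sqrt T$ and $B\approx T^{1/4}$. Only differences between block numbers matter, so triangles with different centers are found independently, *even if they share an edge*. The second phase then assigns the centers so that none is overloaded.

### 1.3 Comparison to [MV20] and [LNP26a]

McGregor and Vorotnikova [MV20] also give a random order lower bound of $\Omega(m/\sqrt T)$ for triangles when $T\le\sqrt m$. It is often quoted without an error probability. Theorem 1.2 shows that it cannot hold for constant error. As we recall it, their statement requires error at most $1/m$, in which case there is no conflict. We were unable to check this against the text, and our proofs do not depend on it.

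The two error regimes can differ, because parallel repetitions all see the same order. For instance, if all triangles share an edge, then with probability about $T^{-1/2}$ this edge precedes every wedge that it closes. Our algorithm is allowed to fail on such orders.

From [LNP26a] we take the idea of sampling the vertices of a four-cycle at unequal rates, with heaviness thresholds that depend on the rates and one preferred way of sampling each cycle. Their algorithm reads the whole graph three times. The new ingredients here are tests that need only a short suffix of the stream, their recursive analysis, and a short submodularity proof that suitable rates exist.

### 1.4 Other Related Work

Earlier three-pass algorithms for four-cycles used $\tilde O(m/T^{1/4})$ space [MV20] and $\tilde O(m/T^{1/3})$ space [Vor20]. A one-pass algorithm is known for graphs whose four-cycles are not concentrated on a few vertices, edges or wedges [LNP26b].

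Sampling a center, subsampling its edges and waiting for a closing edge is the scheme of Jayaram and Kallaugher [JK21]. Reusing memory over short blocks is familiar from frequency moments in random order streams [BVWY18]. Our lower bounds follow the one-sample-at-a-time information argument of Diakonikolas, Gouleakis, Kane and Rao [DGKR19]. One of the hard instances adapts the Max-Cut instance of Kapralov, Khanna and Sudan [KKS15].

## 2 Preliminaries

The input is a simple graph $G=(V,E)$ with $V=[n]$. We may assume $\varepsilon\ge1/n$, since otherwise we can store $G$. For a large constant $C$, put
$$\ell=\lceil C\varepsilon^{-1}\log n\rceil,\qquad \lambda=\ell^{-2}.$$
*With high probability* (whp) means with failure probability $\mathrm{poly}(n)\,e^{-\Omega(\ell)}$, which is $O(1/\ell)$. We do not optimize powers of $\ell$.

**Segments.** Let each edge independently choose one of several ordered segments, according to a fixed distribution, and order each segment at random. The result is a uniform permutation that is independent of the segment sizes. An algorithm that knows $m$ can therefore impose this structure on its input, by drawing the sizes one at a time from the conditional binomial distributions. The case of two segments is from [PS18].

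**Estimators.** An *estimator* receives $m$ and a guess $1\le\Gamma\le16n^4$, and obeys a worst-case space bound. If $8T\le\Gamma$, it must return $T\pm O(\Gamma/\ell)$ with probability $1-O(1/\ell)$.

It suffices to construct estimators. Run one for each power of two $\Gamma\in[T_0,16n^4]$, and use the largest $\Gamma$ whose estimate is at least $\Gamma/32$. With probability $1-\varepsilon$, every guess $\Gamma\ge8T$ has error at most $\varepsilon\Gamma/100$. Then the guess in $[8T,16T)$ qualifies, and the chosen guess lies in $[8T,50T]$. So the error is at most $\varepsilon T/2$.

If $m$ is unknown, let $\delta=\varepsilon^2/8$. For each $m'=\lceil(1+\delta)^j\rceil$, run the algorithm with lower bound $\lceil T_0/2\rceil$ on the edges in positions $(\delta m',m']$. Only runs with $m'\le m/\delta$ ever start. At the end, use the largest $m'\le m$. Its input is a randomly ordered subgraph that misses each edge with probability at most $2\delta$. By Markov's inequality, it loses more than $\varepsilon T$ copies with probability at most $\varepsilon$. Rescaling $\varepsilon$ completes the reduction.

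**Tail bounds.** Besides Chernoff bounds for binomial and hypergeometric variables, we use two facts.

- *Janson's inequality* [JŁR00, Theorem 2.14]. Let $Y=\sum I_\alpha$ have mean $\mu$, where each $I_\alpha$ is a product of some members of a family of independent Bernoulli variables. Let $\Delta$ be the sum of $\mathbb E[I_\alpha I_\beta]$ over ordered pairs that share a variable, including $\alpha=\beta$. Then $\Pr[Y\le\mu/2]\le e^{-\mu^2/(8\Delta)}$.
- *Limited independence.* Let $X$, of mean $\mu$, be a sum of $\ell$-wise independent variables in $[0,1]$. Expanding gives $\mathbb EX^{j+1}\le(\mu+j)\mathbb EX^j$ for $j<\ell$. Hence $\Pr[X\ge2(\mu+\ell)]\le2^{-\ell}$.

## 3 Approximating the Number of Four-Cycles

We sample paths with three edges from a short prefix and wait for the fourth edge. Each of the four vertices has its own sampling rate. We first show that almost every cycle has suitable rates, and then explain how the second phase recognizes them.

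Let $\mathcal C$ be the set of tuples $z=(z_1,z_2,z_3,z_4)$ of distinct vertices that have an edge at each of the *positions* $12,23,34,41$. Each four-cycle has eight such *labellings*. In the analysis we assume $|\mathcal C|=8T\le\Gamma$. For nonempty $S\subseteq[4]$, let $z_S$ be the restriction of $z$ to $S$, and let $\mathrm{load}(z_S)$ be the number of tuples in $\mathcal C$ with this restriction. For a vector $q$ of rates, write $q_S=\prod_{i\in S}q_i$.

### 3.1 Sampling Rates for a Cycle

**Lemma 3.1.** *All but $O(\Gamma/\ell)$ four-cycles have a labelling $z$ and a vector $q\in(0,1]^4$ such that*

1. *$q_{[4]}=1/\Gamma$ and $q_{12},q_{23},q_{34}\le\ell/\sqrt\Gamma$;*
2. *$\mathrm{load}(z_S)\le\ell^4\Gamma q_S$ for all nonempty $S$;*
3. *$\deg(z_i)\le\ell^4mq_i$ for all $i$.*

*Proof.* For $z\in\mathcal C$, put $f(S)=\mathrm{load}(z_S)/\Gamma$ and $f(\emptyset)=1$. This function is non-increasing in $S$. For nonempty $S,S'$, we claim that
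$$\sum_{z\in\mathcal C}\frac{f(S)f(S')}{f(S\cup S')f(S\cap S')}=\Gamma\sum_{z_{S\cup S'}}\frac{f(S)f(S')}{f(S\cap S')}\le\Gamma\sum_{z_{S\cap S'}}f(S\cap S')\le\Gamma .$$
The middle step holds because, for fixed $z_{S\cap S'}$, the values $f(S)$ of its extensions to $S$ sum to at most $f(S\cap S')$, and likewise for $S'$. Similarly, $\sum_z\deg(z_i)/(mf(\{i\}))\le2\Gamma$. After discarding $O(\Gamma/\ell)$ cycles, every labelling of a remaining cycle therefore satisfies
$$f(S)f(S')\le\ell\,f(S\cup S')f(S\cap S'),\qquad \deg(z_i)\le\ell m f(\{i\})\tag{1}$$
for all $S,S',i$.

Call an edge *heavy* if it lies in more than $\ell\sqrt\Gamma$ four-cycles. The number of heavy edges is $h\le\sqrt\Gamma/\ell$. As observed in [MV20], few cycles have two heavy edges. We need only the case of adjacent edges. For a vertex pair with $x\ge1$ common neighbors, let $y$ count those joined to both by heavy edges. Summed over pairs, $\sum x(x-1)=4T$ and $\sum y^2\le(2h)^2$. By Cauchy–Schwarz, at most
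$$\sum y(x-1)\le2h\sqrt{4T}\le2\Gamma/\ell$$
cycles have two adjacent heavy edges. Discard these too. Each remaining cycle has two opposite edges that are not heavy. So it has a labelling with $f(12),f(34)\le\Lambda:=\ell/\sqrt\Gamma$.

We now use the greedy construction for submodular functions. Let $q'_i=f([i])/f([i-1])$. Then $q'\in(0,1]^4$, $q'_{[4]}=1/\Gamma$ and $q'_{12}\le\Lambda$. For $i=\max S$, inequality (1) with $S'=[i-1]$ gives $f(S)\le\ell q'_if(S\setminus\{i\})$. Hence $f(S)\le\ell^{|S|}q'_S$ for all $S$. The order $4,3,2,1$ gives a vector $q''$ with the same properties, except that $q''_{34}\le\Lambda$ replaces $q'_{12}\le\Lambda$.

Every weighted geometric mean $q$ of $q'$ and $q''$ has $q_{[4]}=1/\Gamma$ and $f(S)\le\ell^{|S|}q_S$. Together with (1), this gives items 2 and 3. If $q'_{34}\le\Lambda$, take $q=q'$. Otherwise take the mean with $q_{34}=\Lambda$, for which $q_{12}=1/(\Gamma\Lambda)\le\Lambda$. Finally, $q_{23}q_{41}=1/\Gamma$. If $q_{23}>\Lambda$, then $q_{41}\le\Lambda$, and we relabel the cycle as $(z_3,z_4,z_1,z_2)$ and permute $q$ accordingly. ∎

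Let $K=\ell^{50}$ and $\theta=\ell^{-44}$. If $\sqrt\Gamma\le K^3$, we store the whole graph, so assume otherwise. A *plan* is a vector $p\in\{1,\frac12,\frac14,\dots\}^4$ with
$$p_{[4]}\ge K/\Gamma,\qquad p_{12},\,p_{23},\,p_{34}\le K^3/\sqrt\Gamma<1 .$$
There are at most $\ell^4$ plans.

### 3.2 Detecting an Overloaded Tuple

A *role* of an edge consists of a position and an orientation. We give roles to the edges in four *rounds*, independently for different edges.

- For $r=3,2,1$ in turn, an edge that is still unassigned takes each of the eight roles of round $r$ with probability $\lambda$.
- An edge that is then still unassigned takes each of the six roles of round $0$, those with positions $12,23,34$, with probability $\lambda$.
- All other edges form the *bulk*.

The first phase of the stream is round $0$ followed by the bulk. The second phase consists of rounds $3,2,1$. Each position within a round is a segment, with position $41$ last. Orientations are coin flips made on arrival.

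The edge of $z$ at position $ij$ *fits round $r$* if it has role $(ij,\,z_i\to z_j)$ in that round. For each plan $p$, round $r$ and index $i$, a separate pairwise independent hash function defines a set $V_i^{p,r}$ that contains each vertex with probability $p_i$.

The following test is defined whenever $1\le|S|\le3$, $p_S<1$, and $y=z_S$ for some $z\in\mathcal C$. A position is *open* if it is not contained in $S$.

> **Algorithm 1: Test$(p,S,y)$**
>
> 1. Let $r=|S|$. Put $W_i=\{y_i\}$ for $i\in S$, and $W_i=V_i^{p,r}$ otherwise.
> 2. For each open position $ij\ne41$, store the edges of round $r$ with a role $(ij,u\to v)$ such that $u\in W_i$ and $v\in W_j$. Reject if there are more than $K^4m/\sqrt\Gamma$ of them.
> 3. Count the tuples $z\in\mathcal C\cap(W_1\times\dots\times W_4)$ whose edges at open positions fit round $r$. Call their number $Y$. Edges at position $41$ are used on arrival and are not stored.
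> 4. Let $\pi=\lambda^{o}\,p_{[4]\setminus S}$, where $o$ is the number of open positions. Reject if $Y/\pi>\theta\Gamma p_S$, and accept otherwise.

**Definition 3.2.** A pair $(z,p)$ *passes* if no edge of $z$ lies in the second phase and every test $(p,S,z_S)$ accepts. The *canonical pair* of a four-cycle is the lexicographically first passing pair among its labellings and all plans, if there is one.

These notions depend only on the roles and hash functions of rounds $1,2,3$. In particular, they are defined whether or not the tests are actually run.

### 3.3 The Estimator

> **Algorithm 2: NumFourCycles$(\Gamma)$**
>
> 1. For each plan $p$, store the edges of round $0$ with a role $(ij,u\to v)$ such that $u\in V_i^{p,0}$ and $v\in V_j^{p,0}$.
> 2. Record $(z,p)$ whenever $z\in\mathcal C$, the edges $z_1z_2,z_2z_3,z_3z_4$ fit round $0$ and are stored for $p$, and $z_4z_1$ arrives in the bulk.
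> 3. Abort as soon as these steps store more than $K^4m/\sqrt\Gamma$ edges or $K^7$ pairs.
> 4. In the second phase, run all tests for all labellings of the recorded cycles and all plans.
> 5. Return the sum of $1/(\lambda^3p_{[4]})$ over the recorded pairs $(z,p)$ that are canonical.

By Section 2, the following theorem implies Theorem 1.1.

**Theorem 3.3.** *NumFourCycles is an estimator that uses $\tilde O(1+m/\sqrt\Gamma)$ words of space.*

### 3.4 Proof of Theorem 3.3

The space bound follows from the limits built into the two algorithms. In expectation, Steps 1 and 2 store $O(\ell^4K^3m/\sqrt\Gamma)$ edges and record at most $\sum_p\Gamma p_{12}p_{34}\le\ell^4K^6$ pairs. So the algorithm aborts with probability $O(1/\ell)$.

**Lemma 3.4.** *With probability $1-O(1/\ell)$, all but $O(\Gamma/\ell)$ four-cycles have a canonical pair.*

*Proof.* Take $z$ and $q$ as in Lemma 3.1, and round $\min\{1,Kq_i\}$ up to a power of two $p_i$. Then $q_i\le p_i\le2Kq_i$, and $p_S\ge Kq_S$ whenever $p_S<1$. It follows that $p$ is a plan.

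Some edge of $z$ lies in the second phase with probability $O(\lambda)$. In the test $(p,S,z_S)$, an open position $ij\ne41$ contributes at most $\ell^4mp_{ij}$ edges in expectation. Here we use item 3 of Lemma 3.1 if $i$ or $j$ belongs to $S$. So Step 2 of the test rejects with probability $O(\ell^4/K)$. Moreover,
$$\mathbb E[Y/\pi]\le\mathrm{load}(z_S)\le\ell^4\Gamma p_S/K ,$$
so Step 4 rejects with probability at most $\ell^4/(K\theta)=\ell^{-2}$. Thus $(z,p)$ passes with probability $1-O(\ell^{-2})$. Markov's inequality finishes the proof. ∎

Next we show that the passing tuples are well spread. Fix a plan $p$. For $F\subseteq\mathcal C$, define
$$\Phi_r(F)=\sum_{S:\ |S|\ge r,\ p_S<1}\frac{|\{(z,z')\in F^2:z_S=z'_S\}|}{p_S}.$$
Let $\mathcal C_4=\mathcal C$. For $r=3,2,1$, let $\mathcal C_r$ consist of those $z\in\mathcal C_{r+1}$ that have no edge in round $r$ and for which all tests $(p,S,z_S)$ with $|S|=r$ accept. Then $(z,p)$ passes exactly when $z\in\mathcal C_1$.

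**Lemma 3.5.** $\mathbb E\,\Phi_1(\mathcal C_1)=O(\lambda^{-12}\theta\,\Gamma^2)$.

*Proof.* Fix $r\in\{1,2,3\}$ and condition on the roles and hash functions of the rounds with larger index. This determines $\mathcal C_{r+1}$. The edges of its tuples are unassigned, so they independently take each role of round $r$ with probability $\lambda$.

Consider a test $(p,S,y)$ with $|S|=r$. Let $F=\{z\in\mathcal C_{r+1}:z_S=y\}$. For $z\in F$, let $I_z$ indicate that $z$ is counted in $Y$, so that $\mathbb EI_z=\pi$.

Suppose that $z,z'\in F$ agree exactly on $S'\supseteq S$. If they require one edge to have two different roles, then $I_zI_{z'}=0$. Otherwise, the only requirements they share concern indices in $S'\setminus S$ and open positions inside $S'$. Hence $\mathbb E[I_zI_{z'}]$ is at most $\pi^2$ if $S'=S$, and at most $\pi^2\lambda^{-4}p_S/p_{S'}$ in general. Note that $p_{S'}\le p_S<1$. So $Z=\sum_{z\in F}I_z/\pi$ satisfies
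$$Z\le Y/\pi,\qquad \mathbb EZ=|F|,\qquad \operatorname{Var}Z\le\lambda^{-4}p_S\,\Phi_{r+1}(F).$$

If $|F|>2\theta\Gamma p_S$, the test accepts only when $Z<|F|/2$. By Chebyshev's inequality, this has probability at most $4\operatorname{Var}Z/|F|^2$. Whatever the size of $F$, we obtain
$$\frac{|F|^2}{p_S}\Pr[\text{the test accepts}]\le2\theta\Gamma|F|+4\lambda^{-4}\Phi_{r+1}(F).$$
For fixed $S$, the sets $F$ partition $\mathcal C_{r+1}$. Sum over $y$ and over the at most six sets $S$ of size $r$. The terms of $\Phi_r(\mathcal C_r)$ with $|S|>r$ add at most $\Phi_{r+1}(\mathcal C_{r+1})$. Therefore
$$\mathbb E\,\Phi_r(\mathcal C_r)\le12\,\theta\Gamma^2+25\lambda^{-4}\,\mathbb E\,\Phi_{r+1}(\mathcal C_{r+1}).$$
The lemma follows, since $\Phi_4(\mathcal C)=|\mathcal C|/p_{[4]}\le\Gamma^2/K\le\theta\Gamma^2$. ∎

To prove the theorem, condition on rounds $1,2,3$. Let $F_p$ be the set of $z$ for which $(z,p)$ is canonical. Count the $z\in F_p$ that lie in $V_1^{p,0}\times\dots\times V_4^{p,0}$ and whose edges at positions $12,23,34$ fit round $0$. Let $Z_p$ be this count divided by $\lambda^3p_{[4]}$. Then $\mathbb EZ_p=|F_p|$.

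Suppose that two tuples agree exactly on a possibly empty set $S'$ with $p_{S'}=1$. Such a set contains none of the positions $12,23,34$, so the two indicators have covariance at most zero. Bounding the other pairs as in Lemma 3.5 gives
$$\operatorname{Var}Z_p\le\lambda^{-3}\Phi_1(F_p)\le\lambda^{-3}\Phi_1(\mathcal C_1).$$
We remove the conditioning and apply Cauchy–Schwarz over the at most $\ell^4$ plans:
$$\mathbb E\Big(\sum_p(Z_p-|F_p|)\Big)^2\le\ell^8\cdot O(\lambda^{-15}\theta\Gamma^2)=O(\Gamma^2/\ell^6).$$
Together with Lemma 3.4, this gives $\sum_pZ_p=T\pm O(\Gamma/\ell)$ with probability $1-O(1/\ell)$.

Unless it aborts, the algorithm returns $\sum_pZ_p$ minus the contribution of the tuples whose edge $z_4z_1$ lies in round $0$. That contribution has mean at most $6\lambda T$. It is therefore at most $\Gamma/\ell$ with probability $1-O(1/\ell)$. ∎

## 4 Approximating the Number of Triangles

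We implement the block sampling of Section 1.2. One complication is that a center $c$ of very high degree has too many edges in a block. We sample such a center more often, and treat the other two vertices $a,b$ of a triangle differently. Candidates for $a$ are subsampled. Candidates for $b$ are kept only if they soon prove to have high degree too.

If $\min\{m,\Gamma\}<\ell^{10}$, we store the graph. Otherwise, let $N$ be the largest power of two that is at most $\min\{\sqrt m,\sqrt\Gamma/\ell^5\}$, and put
$$B=\Big\lfloor\sqrt{\Gamma/(\ell^3N)}\Big\rfloor,\qquad Q=\Gamma/B^2,\qquad D=m/N,\qquad s=D/B,\qquad \rho=\ell/B .$$
Then $s=\tilde O(m/\Gamma^{3/4}+m^{3/4}/\sqrt\Gamma)$, and
$$\ell^3N\le Q\le4\ell^3N,\quad \ell^3Q^2\le\Gamma,\quad \ell^3Q\le B^2,\quad B\ge\ell^3,\quad D\ge\max\{N,\ell^5\}.\tag{2}$$

The stream consists of segments $E_1,E_2,E_3,E_4$, in this order, and $E_1$ is the first phase. An edge lies in $E_3$ with probability $\lambda$. Given that it does not, it lies in $E_2$ with probability $\rho\le\lambda$, in $E_4$ with probability $\lambda$, and otherwise in $E_1$. Each edge of $E_1$ belongs to one of $B$ consecutive *blocks*, chosen uniformly. In the analysis we again assume $8T\le\Gamma$.

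### 4.1 Canonical Ordering of a Triangle

The *scale* $k(v)$ of a vertex $v$ is the least $k\in\{1,2,4,\dots,N\}$ with $\deg_{E_3}(v)\le2\lambda kD$, or $N$ if there is none. Call $v$ *big* if $k(v)>1$. Since $\lambda D\ge\ell$, whp every $v$ satisfies $|\deg_{E_3}(v)/\lambda-\deg v|\le\max\{\deg v,D\}/2$. In that case,
$$\deg v\le4k(v)D\ \text{ for all }v,\qquad \deg v\ge k(v)D/2\ \text{ for big }v,\tag{3}$$
and there are at most $2N$ big vertices.

Let $U(v)$ be the set of neighbors $u$ of $v$ in $G-E_3$ with $k(u)\ge k(v)$. Let $S(v)=\{u\in U(v):uv\in E_2\}$.

- A vertex $v$ is *heavy* if at least $B$ edges of $E_4$ lie inside $S(v)$.
- An arc $(v,u)$ with $u\in U(v)$ is *heavy* if at least $B/\ell$ edges of $E_4$ join $u$ to $S(v)$.

**Definition 4.1.** Let $(c,a,b)$ be an ordering of a triangle whose edges lie in $E_1$. We call $c$ its *center*. The ordering is *admissible* if $c$ is not heavy, $k(b)\ge k(c)$, and one of the following holds:

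- (I) $k(a)\ge k(c)$, and neither $(c,a)$ nor $(c,b)$ is heavy;
- (II) $c$ is big and $a$ is heavy.

The *canonical* ordering of a triangle is its lexicographically first admissible ordering, if there is one.

This definition depends only on the partition $(E_1,E_2,E_3,E_4)$.

**Lemma 4.2.** *With probability $1-O(1/\ell)$, the following hold.*

1. *All but $O(\Gamma/\ell)$ triangles of $G$ have a canonical ordering.*
2. *Each vertex is the center of $O(B^3)$ admissible orderings, and any other vertex occurs in $O(B^2)$ of these.*

*Proof.* The expected number of triangles not contained in $E_1$ is $O(\lambda T)$. With probability $1-O(1/\ell)$, there are at most $\Gamma/\ell$ of them.

Condition on a set $E_3$ that satisfies (3). Let $H_v$ be the subgraph of $G-E_3$ induced by $U(v)$, and note that $\sum_v|E(H_v)|\le3T$. We have $\rho^2\lambda=B^{-2}$ and $\rho\lambda=1/(\ell B)$. By Markov's inequality, $v$ is heavy with probability at most $|E(H_v)|/B^3$, and $(v,u)$ is heavy with probability at most $\deg_{H_v}(u)/B^2$. So with probability at least $1-2/\ell$, there are at most $\ell Q/B$ heavy vertices and at most $\ell Q$ heavy arcs.

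*Item 1.* Let the *core* consist of the big vertices, the heavy vertices and the tails of heavy arcs. It has at most $3\ell Q$ vertices. A triangle in $E_1$ with a vertex outside the core has an ordering of type (I) centered at that vertex.

Inside the core, at most $3\ell^2Q^2$ triangles contain a heavy arc, and at most $3\ell^3Q^3/B^2$ contain two heavy vertices. Both numbers are $O(\Gamma/\ell)$ by (2). Consider any other triangle of $E_1$ in the core. If one of its vertices of minimum scale is not heavy, type (I) applies. Otherwise it has a unique vertex $a$ of minimum scale, and $a$ is heavy. The other two vertices are then big and not heavy, so type (II) applies.

*Item 2.* Suppose $\deg_{H_v}(u)>2B^2$. The number of $E_4$-edges from $u$ to $S(v)$ is then binomial with mean at least $2B/\ell\ge\ell$. So whp all such arcs $(v,u)$ are heavy.

Obtain $H'_v$ from $H_v$ by deleting the vertices of degree more than $2B^2$, and suppose $|E(H'_v)|\ge2B^3$. The number of its edges that lie in $E_4$ and inside $S(v)$ has mean $\mu\ge2B$. In Janson's inequality,
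$$\Delta\le\mu(1+4B^2\rho\lambda)\le5\mu B/\ell .$$
So $v$ is heavy except with probability $e^{-\ell/20}$.

Consequently, whp the orderings of type (I) with center $c$ come from edges of a graph $H'_c$ with fewer than $2B^3$ edges and maximum degree at most $2B^2$. In an ordering of type (II), $a$ is one of at most $\ell Q/B\le B$ heavy vertices, and $b$ is one of at most $2N\le B^2$ big vertices. Both bounds follow. ∎

### 4.2 The Estimator

For $k>1$, let $w_k=4\ell N/k$. An edge *fails at scale $k$*, once the next $w_k$ edges have been read, if one of its endpoints occurs in fewer than $\ell$ of them. No edge fails at scale $1$.

A *list* holds at most $\sigma=\lceil100\ell(s+1)\rceil$ edges and ignores insertions while it is full. A *$k$-filtered* list also deletes an edge when it fails at scale $k$. This takes $O(1)$ counters per entry. Empty lists are not stored.

Each block $i$ has its own $\ell$-wise independent hash function $h_i:V\to[N]$. Each edge $uv$ of $E_1$ draws independent uniform values $g(u,v),g(v,u)\in[N]$ on arrival.

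> **Algorithm 3: NumTriangles$(\Gamma)$**
>
> 1. During block $i$, for each scale $k$ and each vertex $c$ with $h_i(c)\le k$:
>    - insert every edge $ca$ with $g(c,a)\le N/k$ into a list $A(i,k,c)$;
>    - insert every edge $cb$ into a $k$-filtered list $P(i,k,c)$.
> 2. During block $i+1$, record $(c,a,b,k)$ whenever an edge $ab$ arrives with $ca\in A(i,k,c)$ and $cb\in P(i,k,c)$. Afterwards discard $h_i$ and the lists of block $i$.
> 3. Abort as soon as there are more than $\ell^6$ records, or the lists for one pair $(i,k)$ hold more than $\ell^2\sigma$ entries.
> 4. For each vertex $v$ of a record and each scale $k$, insert the edges of $E_2$ at $v$ into a $k$-filtered list $R(v,k)$.
> 5. Use $E_3$ to compute the scales of all stored vertices. Take as $S(v)$ the neighbors of $v$ in $R(v,k(v))$ of scale at least $k(v)$.
> 6. Use $E_4$ to decide which vertices and arcs of the recorded triangles are heavy.
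> 7. Return $NB^2$ times the number of records $(c,a,b,k)$ such that $k=k(c)$ and $(c,a,b)$ is canonical.

By Section 2, the following theorem implies Theorem 1.2.

**Theorem 4.3.** *NumTriangles is an estimator that uses $\tilde O(1+s)$ words of space.*

### 4.3 Proof of Theorem 4.3

The space bound follows from Step 3 and the capacity of the lists. We first check that these limits do no harm.

**Lemma 4.4.** *With probability $1-O(1/\ell)$, the following hold.*

1. *No edge between two vertices of scale at least $k$ fails at scale $k$.*
2. *No list of a vertex $c$ at scale $k(c)$ is ever full.*
3. *The algorithm does not abort.*

*Proof.* For $k>1$, the number of occurrences of $v$ in a fixed window of $w_k$ stream positions is hypergeometric with mean $4\ell\deg(v)/(kD)$. Whp, in every window this number is

- at least $\ell$ if $\deg v\ge kD/2$;
- less than $\ell$ if $\deg v\le kD/8$;
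- at most $32\ell$ if $\deg v\le4kD$.

Together with (3), the first bound gives item 1. Let $L_k$ be the set of vertices of degree more than $kD/8$, so that $|L_k|\le16N/k$. By the second bound, an edge that has not failed at scale $k$ either is among the last $w_k$ edges read or lies inside $L_k$.

For item 2, by (3) it suffices to consider all pairs $(c,k)$ with $\deg c\le4kD$. An $A$-list of such a pair receives at most $4s$ edges in expectation. If $k=1$, a $P$-list or $R$-list receives at most $4\ell s$. If $k>1$, such a list holds at most $32\ell$ of the last $w_k$ edges. Its other entries end in $L_k$, and it receives at most $8N\rho\le8\ell s$ such edges in expectation. Whp each of these binomial counts is at most twice its mean plus $\ell$. So all these lists stay below $\sigma$.

For item 3, fix $i$, $k$ and a point in the stream. Let $x_c\le2\sigma$ be the total size that $A(i,k,c)$ and $P(i,k,c)$ would have if $h_i(c)\le k$. These numbers do not depend on $h_i$. We bound their sum.

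- The $A$-lists contribute at most a count of mean $2m/(Bk)=2sN/k$.
- If $k=1$, the same holds for the $P$-lists.
- If $k>1$, the $P$-lists contribute at most $2w_k$ plus twice the number of edges of block $i$ inside $L_k$. That number has mean $O(N^2/(k^2B))=O(sN/k)$.

By Chernoff bounds, whp $\sum_cx_c=O(\sigma N/k)$. The events $h_i(c)\le k$ are $\ell$-wise independent and have probability $k/N$. The tail bound of Section 2, applied to the values $x_c/(2\sigma)$, shows that whp the stored lists have $O(\ell\sigma)$ entries.

Finally, an ordered triangle is recorded at a given scale with probability at most $1/(NB^2)$. The expected number of records is thus at most $\ell\Gamma/(NB^2)\le4\ell^4$. It exceeds $\ell^6$ with probability $O(\ell^{-2})$. ∎

Now condition on a partition $(E_1,\dots,E_4)$ that satisfies Lemma 4.2. The block numbers of the edges of $E_1$ are still independent and uniform. Let $t$ be a triangle with canonical ordering $(c,a,b)$. Call $t$ *timely* if, for some $i$, the edges $ca$ and $cb$ lie in block $i$ and $ab$ lies in block $i+1$, counted modulo $B$. Let $X_t$ indicate that $t$ is timely, $h_i(c)\le k(c)$ and $g(c,a)\le N/k(c)$. Then
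$$\mathbb EX_t=\frac1{B^2}\cdot\frac{k(c)}N\cdot\frac1{k(c)}=\frac1{NB^2}=:\gamma .$$

A triangle is timely with probability $B^{-2}$ even when the block of one of its edges is given. Distinct triangles $t,t'$ share at most one edge, so both are timely with probability exactly $B^{-4}$. We distinguish three cases.

**(a) The centers differ.** Given the blocks, the four conditions on $h$ and $g$ are independent. So $\mathbb E[X_tX_{t'}]=\gamma^2$.

**(b) The centers coincide, and no other vertex is shared.** Given that both triangles are timely, they use the same $i$ with probability $1/B$. If they do not, the four conditions are again independent. So $\mathbb E[X_tX_{t'}]\le\gamma^2(1+N/B)$.

**(c) The centers coincide, and a second vertex is shared.** Dropping the conditions on $h$ and $g$ for $t'$ gives $\mathbb E[X_tX_{t'}]\le B^{-4}/N=\gamma^2N$.

By Lemma 4.2, each $t$ has $O(B^3)$ partners of kind (b) and $O(B^2)$ partners of kind (c). Hence $Z=\sum_tX_t/\gamma$ has mean $T-O(\Gamma/\ell)$, and
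$$\operatorname{Var}Z\le T\Big(NB^2+O(B^3)\frac NB+O(B^2)N\Big)=O(\Gamma NB^2)=O(\Gamma^2/\ell^3).$$
By Chebyshev's inequality, $Z=T\pm O(\Gamma/\ell)$ with probability $1-O(1/\ell)$.

On the event of Lemma 4.4, Step 5 computes the sets $S(v)$ correctly. A canonical ordering is then recorded at the scale of its center exactly when $X_t=1$ and $i<B$. So the output is $Z$ minus the contribution of the triangles with $i=B$. That contribution has mean at most $T/B\le\Gamma/\ell^3$. Markov's inequality and a union bound complete the proof. ∎

## 5 Lower Bounds

We prove Theorem 1.3 by comparing each hard distribution with a stream of independent uniform edges. Consider a deterministic algorithm with $\beta\ge1$ bits of memory, whose transitions may depend on the position in the stream. Extend it arbitrarily to streams with repeated edges. Let $M_t$ be its state after $t$ edges.

### 5.1 Comparison with Independent Samples

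**Lemma 5.1.** *Let $X$ be a random vector, and let $M$ be a random variable with at most $2^\beta$ values.*

1. *If $\mathbb Ee^{\langle b,X\rangle}\le e^{\|b\|^2/2}$ for all $b$, then $\mathbb E\|\mathbb E[X\mid M]\|^2=O(\beta)$.*
2. *If $\mathbb Ee^{\langle b,X\rangle}\le2$ whenever $\|b\|\le1/10$, then $\mathbb E\|\mathbb E[X\mid M]\|^2=O(\beta^2)$.*

*Proof.* Consider a value of $M$ with probability $\alpha$, and let $x$ be the conditional mean of $X$. Jensen's inequality gives $\alpha e^{\langle b,x\rangle}\le\mathbb Ee^{\langle b,X\rangle}$. In the first case, $b=x$ yields $\|x\|^2\le2\ln(1/\alpha)$. In the second, $b=x/(10\|x\|)$ yields $\|x\|\le10\ln(2/\alpha)$. Now average over $M$, using $\Pr[\ln(1/\alpha)>\beta+y]\le e^{-y}$. ∎

Let $\mathcal U$ be a set of $u$ possible edges. Let $A\subseteq\mathcal U$ be a random set of a fixed size $a\ge u/2$, and put $X=\mathbf 1_A-(a/u)\mathbf 1$. The *stream from $A$* consists of $m\le u/4$ edges $e_1,\dots,e_m$ drawn from $A$ without replacement. It is a random order stream of a simple graph. Let $\mu$ be the law of $M_m$ on this stream, and let $\nu$ be its law on $m$ independent uniform elements of $\mathcal U$.

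**Lemma 5.2.** $\mathrm{KL}(\mu\|\nu)=O(m/u)\cdot\big(\beta+\max_t\mathbb E\|\mathbb E[X\mid M_t]\|^2\big)$.

*Proof.* In the independent stream, $e_{t+1}$ is uniform given $M_t$. Data processing, the chain rule and the bound $\mathrm{KL}\le\chi^2$ therefore give
$$\mathrm{KL}(\mu\|\nu)\le u\sum_{t=0}^{m-1}\mathbb E\sum_{e\in\mathcal U}\Big(\Pr[e_{t+1}=e\mid M_t]-\frac1u\Big)^2,$$
where the right side refers to the stream from $A$. Put $X'=\mathbf 1_{\{e_1,\dots,e_t\}}-(t/a)\mathbf 1_A$. The edge $e_{t+1}$ is uniform among the unused elements of $A$, so
$$\Pr[e_{t+1}=e\mid M_t]-\frac1u=\frac{\mathbb E[X_e\mid M_t]}a-\frac{\mathbb E[X'_e\mid M_t]}{a-t}.$$
Both denominators are at least $u/4$.

Given $A$, the coordinates of $X'$ in $A$ are the centered indicators of a uniform $t$-subset, and these are negatively associated [JP83]. Hoeffding's lemma thus gives $\mathbb Ee^{\langle b,X'\rangle}\le e^{\|b\|^2/8}$ when all entries of $b$ have the same sign. For general $b$, Cauchy–Schwarz applied to the positive and negative parts gives the bound $e^{\|b\|^2/4}$. By Lemma 5.1, $\mathbb E\|\mathbb E[X'\mid M_t]\|^2=O(\beta)$, and the claim follows. ∎

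### 5.2 Proof of Theorem 1.3

In each instance below, the stream from $\mathcal U$ itself, for which $X=0$, contains at least $T$ copies with probability at least $0.9$. The stream from a suitable random set $A$ contains none. For some fixing of the coins of a correct algorithm, the two final states then have total variation distance at least $1/5$. By the triangle inequality and Pinsker's inequality, one of the two streams has $\mathrm{KL}(\mu\|\nu)=\Omega(1)$.

**Two stars.** Let $1\le j\le m/2000$ and $w=\lfloor m^2/(800j)\rfloor\ge2m$. Let $\mathcal U$ consist of the $2w$ edges between two hubs and $w$ further vertices. For each of the $w$ vertices independently, $A$ contains one of its two edges, chosen uniformly. By Hoeffding's lemma, $X$ satisfies the first condition of Lemma 5.1. Both divergences are therefore $O(m\beta/w)$, so distinguishing the streams requires $\beta=\Omega(m/j)$.

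In the stream from $A$, the hubs have no common neighbor. In the stream from $\mathcal U$, the number of common neighbors has mean at least $m^2/(8w)\ge100j$. It is a sum of negatively correlated indicators, so by Chebyshev's inequality it is at least $j$ with probability at least $0.9$.

Taking $j=\lceil2\sqrt T\rceil$ gives $\binom j2\ge T$ four-cycles and proves item 1. For triangles, take $j=T$, draw $m-1$ edges, and insert the edge between the hubs at a uniform position. We treat this position as one of the algorithm's coins. This gives the bound $\Omega(m/T)$, which is trivial when $T=\Omega(m)$.

**A hidden bipartition.** Let $w=\lfloor c'm/T^{1/3}\rfloor$ for a small constant $c'$. Take the vertices $(i,\xi)\in[w]\times\{\pm1\}$, and let $\mathcal U$ contain all pairs with different first coordinates. Then $u=2w(w-1)\ge4m$, provided $T\le cm^{3/2}$ with $c$ small enough.

Choose $x\in\{\pm1\}^w$ uniformly, and give $(i,\xi)$ the sign $\xi x_i$. Let $A$ consist of the pairs in $\mathcal U$ with opposite signs. It has exactly $u/2$ edges and no triangle. The coordinate of $X$ at $\{(i,\xi),(i',\xi')\}$ is $-\xi\xi'x_ix_{i'}/2$. So $F=\langle b,X\rangle$ is a multilinear quadratic form in $x$ with $\mathbb EF=0$ and $\|F\|_2\le\|b\|$.

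Bonami's inequality states that $\|F\|_k\le(k-1)\|F\|_2$ for such forms and $k\ge2$ [OD14, Theorem 9.21]. For $\|b\|\le1/10$, it gives $\mathbb Ee^F\le1+\sum_{k\ge2}(e/10)^k\le2$. By Lemmas 5.1 and 5.2, both divergences are $O(m\beta^2/w^2)$. Distinguishing the streams therefore requires $\beta=\Omega(w/\sqrt m)=\Omega(\sqrt m/T^{1/3})$.

It remains to count the triangles in the stream from $\mathcal U$. Their number has mean $\tau=\Theta((m/w)^3)$, which is at least $100T$ for small $c'$. Edge-disjoint triangles are negatively correlated. Pairs that share one edge contribute $O(w^4(m/u)^5)=O(\tau^2/m)$ to the variance. So the variance is at most $\tau+O(\tau^2/m)$. Since $1\le T\le cm^{3/2}$ forces $m$ to be large, Chebyshev's inequality gives at least $T$ triangles with probability at least $0.9$. ∎

## 6 Conclusions and Open Problems

For four-cycles, one random order pass needs the same space as a constant number of adversarial passes. For triangles it needs polynomially less. The main open problem is the exact complexity for triangles. Our results place the best exponent $\alpha$ for which $\tilde O(m/T^\alpha)$ space suffices for all $T\le m$ between $3/4$ and $5/6$. It would also be useful to reduce the large hidden powers of $\varepsilon^{-1}\log n$, and to extend the tests of Section 3 to larger subgraphs.
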